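\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pj}{\mathbf{P}}
\newcommand{\BVT}{\mathbf{BVT}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Poles of Meromorphic Approximants]{Poles of Meromorphic Approximants to Complex Cauchy Transforms: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider
$$F(z)=\int\frac{d\lambda(t)}{z-t}+R(z),$$
where $R$ is rational and $\lambda$ is a sufficiently thick complex measure on a regular compact subset of $(-1,1)$, with an argument of bounded variation. Baratchart and Yattselev proved that the poles of irreducible critical points in $L^p$ meromorphic approximation to $F$, $p\geq2$, are asymptotically distributed according to the Green equilibrium measure of the support. We give a short proof of this theorem. Cauchy's formula and the maximum principle show that the Blaschke product formed with the poles has minimal norm in a fixed $L^2$ space, up to a constant factor and a fixed shift of the degree. This determines the limit distribution, and also yields convergence in capacity with its exact rate.
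\end{abstract}

\maketitle

\section{Introduction}

The functions approximated in this note are Cauchy transforms with a rational perturbation,
\begin{equation}\label{eq:F}
F(z)=\int\frac{d\lambda(t)}{z-t}+R(z).
\end{equation}
Here $\lambda$ is a complex measure with compact support $S\subset(-1,1)$, and $R$ vanishes at infinity and has its poles in the unit disk $\D$. The approximants have $n$ free poles in $\D$, and the error is measured in $L^p$ of the unit circle $\T$, $2\leq p\leq\infty$.

The problem was solved for $p=\infty$ by Adamyan, Arov, and Krein \cite{AAK}, and their theory was carried over to $L^p$ by Baratchart and Seyfert \cite{BS} and by Prokhorov \cite{Pr}. Markov functions ($\lambda\geq0$, $R=0$) were studied in \cite{And,BPS,BStW}. For complex $\lambda$, the main theorem of Baratchart and Yattselev \cite[Thm.~2.1]{BY} identifies the limit distribution of the poles as the Green equilibrium distribution on $S$. Later work gives strong asymptotics for special densities on an interval \cite{Y} and treats multivalued functions with a polar singular set \cite{BStY1,BStY2}. It does not cover the measures of \cite{BY}.

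The only proof of the theorem known to us is that of \cite{BY}, which extends and streamlines an argument of Baratchart, K\"ustner, and Totik \cite{BKT}. The denominator $q_n$ is orthogonal for a complex weight $w_n/\widetilde q_n^{\,2}$ that depends on the approximant, and that proof begins by controlling the phase of this weight. For $\widetilde q_n$ this takes a count of the angles under which the poles see $S$, followed by an approximation lemma. For $w_n$ it takes a normality theorem adapted from \cite{BS,BMSW}. The limit measure is then identified by contradiction, using balayage for a signed equilibrium problem, the domination principle, the lower envelope theorem, and Ancona's theorem on regular subsets. Poles near the origin need a separate discussion.

Our proof uses none of these steps, and no information on the phase of $w_n/\widetilde q_n^{\,2}$. We show that, for a fixed positive measure $\mu$ on $S$ and a fixed integer $d$,
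\begin{equation}\label{eq:idea}
\int|q_n/\widetilde q_n|^2d\mu\leq C\int|B|^2d\mu
\end{equation}
for every Blaschke product $B$ of degree $n-d$. Testing orthogonality against the numerator of $B$ produces an unknown analytic factor. This factor occurs on both sides of the resulting inequality, on a circle around $S$ on the left and on $S$ on the right, so the maximum principle cancels it. That is the second half of Lemma~\ref{lem:key}, and it is the step we believe to be new.

The other ingredients have precedents. Lemma~\ref{lem:sector} is a form of \cite[Lem.~3.4]{BKT}. Obtaining a normal family by testing against the conjugate Blaschke product is an idea from \cite[Thm.~10.1]{BS} and \cite[Prop.~6.3]{BMSW}. The link between minimal Blaschke products and best approximants to Markov functions appears in \cite{And,BPS}. Lemma~\ref{lem:zeros} combines the usual Bernstein--Markov argument (cf.\ \cite[Ch.~4]{StT}) with the principle that minimal Blaschke products have equilibrium zeros (cf.\ \cite{FS}). All three lemmas are proved in full.

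Section~\ref{sec:mer} states the results, numbered as in \cite{BY}, and derives the orthogonality relations. Section~\ref{sec:proofs} proves the main theorem and then the companion results of \cite{BY}, with one qualification explained after Theorem~\ref{thm:attract}. The Appendix lists the standard potential theory that is used.

\section{Meromorphic Approximation}\label{sec:mer}

Let $S$ be infinite, with convex hull $I$. Throughout, $\lambda$ belongs to the class $\BVT$ of \cite{BY}, that is:
\begin{itemize}
\item[(1)] {\it $S$ is regular for the Dirichlet problem;}
\item[(2)] {\it $|\lambda|([x-\delta,x+\delta])\geq c\delta^L$ for all $x\in S$ and $\delta\in(0,1)$, with fixed $c,L>0$;}
\item[(3)] {\it $d\lambda=e^{i\varphi}d|\lambda|$, where $\varphi$ has finite variation $V(\varphi)$ on $S$.}
\end{itemize}
We extend $\varphi$ to $\R$ without increasing its variation. Let $S'\subset\D$ be the set of poles of $R$, $m(\eta)$ the multiplicity of $\eta\in S'$, and $Q$ the monic denominator of $R$, of degree $s$.

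Write $\Mc_n$ for the monic polynomials of degree $n$ with all zeros in $\D$. For $q\in\Mc_n$ put $\widetilde q(z)=z^n\overline{q(1/\bar z)}$. The quotients $q/\widetilde q$ are the (normalized) Blaschke products of degree $n$. We denote by $\|\cdot\|_p$ the norm for normalized arclength on $\T$, by $\|\cdot\|_K$ the supremum norm on $K$, and by $\Pj_\pm$ the projections associated with the Hardy decomposition $L^2=H^2\oplus\bar H^2_0$.

The approximation problem is to minimize $\|F-g\|_p$ over the quotients $g$ of an $H^p$ function by a Blaschke product of degree at most $n$. Let $1/p+1/p'=1/2$, and let $A_Fv=\Pj_-(Fv)$, $v\in H^{p'}$, be the Hankel operator, with adjoint $A_F^*y=\Pj_+(\bar Fy)$. As in \cite{BS,BY}, a \emph{critical point of order $n$} is a function
$$g_n=\frac{\Pj_+(Fv_n)}{v_n},\qquad v_n=b_nw_n,\qquad b_n=\frac{q_n}{\widetilde q_n},\qquad q_n\in\Mc_n,$$
where $w_n$ is outer, $\|w_n\|_{p'}=1$, $w_n\equiv1$ if $p=2$, and
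\begin{equation}\label{eq:crit}
A_F^*A_Fv_n=\Pj_+(\varrho_nv_n),\qquad
\varrho_n=\begin{cases}\gamma_n|v_n|^{p'-2},\ \gamma_n\in\R,&p>2,\\ |A_Fv_n|^2,&p=2.\end{cases}
\end{equation}
It is \emph{irreducible} if it has exactly $n$ poles in $\D$, which are then the zeros of $q_n$. Best approximants are irreducible critical points, for all $n$ if $p<\infty$ and for infinitely many $n$ if $p=\infty$ \cite[Secs.~8--10]{BS}. The index $n$ may run over any infinite set of positive integers.

Let $\omega$ be the Green equilibrium distribution on $S$ relative to $\D$, let $G$ be its Green potential, and put $\kappa=1/\cp(S,\T)$. Counting measures are normalized to have mass one. The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $p\in[2,\infty]$, let $F$ be given by \eqref{eq:F} with $\lambda\in\BVT$, and let $g_n$ be irreducible critical points of order $n$. Then the counting measures of the poles of $g_n$ tend weak$^*$ to $\omega$.
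\end{theorem}

The same estimates give the rate of convergence. Let $S^*$ be the reflection of $S$ across $\T$. Outside $\D$ we measure capacity in the coordinate $1/z$; on bounded sets this does not affect convergence in capacity.

\begin{theorem}\label{thm:cap}
Under the same assumptions,
\begin{equation}\label{eq:in}
|(F-g_n)(z)|^{1/2n}\to e^{G(z)-\kappa}
\end{equation}
in capacity on compact subsets of $\D\setminus S$. If $p=2$ or $p=\infty$, then
\begin{equation}\label{eq:out}
|(F-g_n)(z)|^{1/2n}\to e^{-\kappa-G(1/\bar z)}
\end{equation}
in capacity on closed subsets of $\overline\C\setminus(\D\cup S^*)$. If $p=2$, the left side of \eqref{eq:out} is at most the right side plus $o(1)$, uniformly on $\overline\C\setminus\D$.
\end{theorem}

\begin{corollary}\label{cor:rat}
Let $\rho_n$ be the uniform distance on $\overline\C\setminus\D$ from $F$ to the rational functions of type $(n,n)$ with poles in $\D$. Then $\rho_n^{1/2n}\to e^{-\kappa}$.
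\end{corollary}

Next, let $N_n(\eta,\delta)$ count the poles of $g_n$ in $|z-\eta|<\delta$. Cover $S$ by $\ell$ disjoint closed intervals. Let $\theta(\xi)\in[0,\pi]$ be the total angle they subtend at $\xi$, that is, the variation of $\operatorname{Arg}(\cdot-\xi)$ over them, with $\operatorname{Arg}0=\pi$. Let $s'$ be the number of poles of $R$ on $S$, with multiplicity, and let $V_W$ be the supremum of the variations of $\arg w_n$ on $S$.

\begin{theorem}\label{thm:attract}
Under the same assumptions, the number of poles of $g_n$ outside any neighborhood of $S$ is bounded. If $\eta\in S'$ and $\delta>0$, then $N_n(\eta,\delta)\geq m(\eta)$ for large $n$. Moreover, $V_W<\infty$ and
\begin{multline}\label{eq:upper}
\lim_{\delta\to0}\limsup_{n\to\infty}\sum_{\eta\in S'\setminus S}\big(N_n(\eta,\delta)-m(\eta)\big)\big(\pi-\theta(\eta)\big)\\
\leq V(\varphi)+V_W+(\ell+2s'-1)\pi+2\sum_{\eta\in S'\setminus S}m(\eta)\theta(\eta).
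\end{multline}
\end{theorem}

Inequality \eqref{eq:upper} is included for completeness. Nothing else depends on it, and its proof is the angle count of \cite{BKT,BY}. In \cite{BY} it is stated with the upper limit taken separately in each term. The argument there bounds the sum for one $n$ at a time, and the separate upper limits need not be attained along a common subsequence. We claim only the form above.

We now extract from \eqref{eq:crit} the identities that will be needed (cf.\ \cite[Prop.~9.1]{BS}). Drop the index $n$ and set $h=\Pj_+(Fv)$, $y=A_Fv$, and $\sigma=\|y\|_2$, so that $Fv=h+y$ and $g=h/v$. Then
\begin{equation}\label{eq:facts}
by\in\bar H_0^2,\qquad \|F-g\|_p=\sigma,\qquad bg\in H^p,\qquad |y|=\sigma|w|^{p'/2}\ \text{ on $\T$ if }p>2.
\end{equation}
Indeed, \eqref{eq:crit} says that $\chi=F\bar y-\varrho\bar v$ lies in $zH^{p^*}$, where $1/p^*+1/p'=1$. In the identity
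$$v\chi-h\bar y=|y|^2-\varrho|v|^2,$$
the left side is in $zH^1$ and the right side is real, so both vanish. By irreducibility $h$ does not vanish at the zeros of $b$. Hence $b$ divides $\bar y/z$ in $H^2$, which means that $by\in\bar H^2_0$. For $p>2$ we get $|y|^2=\gamma|w|^{p'}$, so $\gamma=\sigma^2$ and $|F-g|=|y/v|=\sigma|w|^{p'/p}$. For $p=2$ we have $|F-g|=|y|$. Finally, $bg=h/w$ is in $L^p$ and $w$ is outer, so $bg\in H^p$ by Smirnov's theorem \cite[Ch.~II]{Gar}.

If $u\in QH^1$, then
\begin{equation}\label{eq:split}
(Fu)(z)=\int\frac{u(t)\,d\lambda(t)}{z-t}+\Big[(Ru)(z)+\int\frac{u(z)-u(t)}{z-t}\,d\lambda(t)\Big],
\end{equation}
and the bracket belongs to $H^1$. Thus the first term is $\Pj_-(Fu)$, and
\begin{equation}\label{eq:cauchy}
\frac1{2\pi i}\int_\T Fu\,dz=\int u\,d\lambda.
\end{equation}
Let $P\in\Mc_d$ be a multiple of $Q$, let $n\geq d$, and take $u=Pv/\widetilde q$. Then $Fu=Ph/\widetilde q+(P/q)\,by$. The first summand equals $gu$ and lies in $H^2$. The second lies in $\bar H_0^2$ and is $O(z^{d-n-1})$ at infinity. Comparing with \eqref{eq:split} and writing $d\tau_n=Pw_n\,d\lambda$, we obtain
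\begin{equation}\label{eq:orth}
\int t^k\frac{q_n(t)}{\widetilde q_n^{\,2}(t)}\,d\tau_n(t)=0,\qquad 0\leq k<n-d.
\end{equation}
We also find that the function
\begin{equation}\label{eq:E}
E_n(z):=q_n(z)\int\frac{q_n(t)}{\widetilde q_n^{\,2}(t)}\,\frac{d\tau_n(t)}{z-t},\qquad z\in\C\setminus S,
\end{equation}
satisfies
\begin{equation}\label{eq:error}
E_n=Pb_ny_n\ \text{ on }\T,\qquad E_n=Pb_n^2w_n(F-g_n)\ \text{ in }\D\setminus S.
\end{equation}

The method applies equally to orthogonal polynomials that do not come from an approximation problem.

\begin{theorem}\label{thm:orth}
Let $\lambda\in\BVT$. Let $W_n$ be measurable functions on $I$ such that $|W_n|$ lies between two fixed positive constants and the functions $W_n/|W_n|$ are equicontinuous. If $q_n\in\Mc_n$ and
$$\int t^kQ(t)q_n(t)\frac{W_n(t)}{\widetilde q_n^{\,2}(t)}\,d\lambda(t)=0,\qquad 0\leq k<n-s,$$
then the counting measures of the zeros of $q_n$ tend weak$^*$ to $\omega$.
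\end{theorem}

This contains \cite[Thm.~2.5]{BY}: the relations assumed there reduce to these when tested on multiples of $Q$.

\section{Proofs}\label{sec:proofs}

We write $X_n\lesssim Y_n$ if $X_n\leq CY_n$ for all large $n$, with $C$ independent of $n$. Theorems~\ref{thm:main} and~\ref{thm:orth} each follow directly from three lemmas.

\begin{lemma}\label{lem:sector}
There are an integer $d$, a multiple $P\in\Mc_d$ of $Q$, and a polynomial $T$ such that $\re(TPe^{i\varphi})\geq|P|$ on $I$.
\end{lemma}

\begin{proof}
The set $X$ of $x\in I$ with $|\varphi(x+)-\varphi(x)|+|\varphi(x)-\varphi(x-)|>\pi/2$ is finite. For $x\in X$ choose $k_x\in\{1,2\}$ so that the angle between $e^{i\varphi(x+)}$ and $(-1)^{k_x}e^{i\varphi(x-)}$ is at most $\pi/2$. Put
$$P(z)=Q(z)\overline{Q(\bar z)}\prod_{x\in X}(z-x)^{k_x}.$$
Near each point of $I$, the values of $Pe^{i\varphi}$ lie in a closed sector of opening $2\pi/3$ with vertex $0$. So $\re(cPe^{i\varphi})\geq2|P|$ holds locally, with a constant $c$ of modulus $4$. By a partition of unity it holds on all of $I$ with a continuous function $c$. Take a polynomial $T$ with $\|T-c\|_I\leq1$.
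\end{proof}

Fix these $d$, $P$, $T$. Put $d\mu=|P|\,d|\lambda|$, let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$, and set
$$\Delta_n=\inf\{\|B\|_\mu:\ B\text{ is a Blaschke product of degree }n-d\}.$$
Call a sequence of holomorphic functions in a domain \emph{nondegenerate} if it is locally bounded and no subsequence tends to the zero function.

\begin{lemma}\label{lem:key}
Let $q_n\in\Mc_n$ satisfy \eqref{eq:orth} for some complex measures $\tau_n$ with $|\tau_n|\lesssim\mu$. Define $E_n$ by \eqref{eq:E}, and put $b_n=q_n/\widetilde q_n$ and $M_n=\|E_n\|_\T$. If $\|b_n\|_\mu^2\lesssim M_n$, then $\{E_n/M_n\}$ is nondegenerate in $\C\setminus S$, and $M_n\lesssim\Delta_n^2$.
\end{lemma}

\begin{proof}
For any polynomial $\Pi$,
\begin{equation}\label{eq:move}
\frac{\Pi(z)}{q_n(z)}E_n(z)-\int\frac{(\Pi q_n)(t)}{\widetilde q_n^{\,2}(t)}\frac{d\tau_n(t)}{z-t}
=\int\frac{\Pi(z)-\Pi(t)}{z-t}\,\frac{q_n(t)}{\widetilde q_n^{\,2}(t)}\,d\tau_n(t).
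\end{equation}
By \eqref{eq:orth}, the right side is a polynomial of degree less than $d$ if $\deg\Pi=n$, and is zero if $\deg\Pi=n-d$.

First take $\Pi=q_n$. Then $E_n$ is the sum of a polynomial of degree less than $d$ and the integral $\int b_n^2(t)\,d\tau_n(t)/(z-t)$. By hypothesis the integral is $O(M_n)$ on compact subsets of $\C\setminus S$. The polynomial is therefore $O(M_n)$ on $\T$, and hence on every compact set. As $\|E_n/M_n\|_\T=1$, the sequence is nondegenerate.

To bound $M_n/\Delta_n^2$, it is enough to do so along any subsequence on which $E_n/M_n$ converges. Choose $r<1$ so that $S\subset(-r,r)$ and the limit has no zero on the circle $|z|=1/r$. Then $M_n\lesssim|E_n|$ on this circle. Let $B=\Pi/\widetilde\Pi$ with $\Pi\in\Mc_{n-d}$, and put $f=\widetilde\Pi/\widetilde q_n$. This function is holomorphic and zero-free in $\D$, and
$$\frac{\Pi q_n}{\widetilde q_n^{\,2}}=fBb_n,\qquad \Big|\frac{\Pi(z)}{q_n(z)}\Big|=|z|^{-d}|f(1/\bar z)|.$$
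So \eqref{eq:move} and the Schwarz inequality give, uniformly in $B$,
$$M_n|f(1/\bar z)|\lesssim\|f\|_S\,\|B\|_\mu\|b_n\|_\mu,\qquad|z|=1/r.$$
By the maximum principle, $|f(1/\bar z)|\geq\|f\|_S$ for some such $z$. Cancelling $f$ leaves $M_n\lesssim\|B\|_\mu\|b_n\|_\mu\lesssim\|B\|_\mu M_n^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $b_n$ be Blaschke products of degree $n$ with $\|b_n\|_\mu\lesssim\Delta_n$. Then the counting measures of their zeros tend weak$^*$ to $\omega$, and both $\|b_n\|_\mu^{1/n}$ and $\Delta_n^{1/n}$ tend to $e^{-\kappa}$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:descent} to any Blaschke products whose zeros have limit distribution $\omega$, we see that $\limsup\Delta_n^{1/n}\leq e^{-\kappa}$.

Let $\beta_n=b_nP/\widetilde P$, a Blaschke product of degree $N=n+d$, and let $\nu_n$ be the counting measure of its zeros. Write $\|\beta_n\|_S=e^{-Na_n\kappa}$ with $a_n>0$. The function $\log|\beta_n|+Na_nG$ is subharmonic in $\D\setminus S$ and nonpositive on $S\cup\T$. Hence
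\begin{equation}\label{eq:two}
G^{\nu_n}=-N^{-1}\log|\beta_n|\geq a_nG\quad\text{in }\D.
\end{equation}
Integrating against $\omega$ gives
\begin{equation}\label{eq:mass}
a_n\kappa\leq\int G\,d\nu_n\leq\kappa.
\end{equation}

Fix $\varepsilon>0$. On the neighborhood $\{G>\kappa-\varepsilon\}$ of $S$ we have $|\beta_n|\leq e^{N\varepsilon}\|\beta_n\|_S$, by \eqref{eq:two} and $a_n\leq1$. Cauchy's estimate for $\beta_n'$ then shows that $|\beta_n|\geq\|\beta_n\|_S/2$ on an interval of radius $c_\varepsilon e^{-N\varepsilon}$ about a point of $S$ where $\|\beta_n\|_S$ is attained. By condition (2),
$$e^{-N(2a_n\kappa+L\varepsilon)}\lesssim\int|\beta_n|^2d|\lambda|\lesssim\|b_n\|_\mu^2\lesssim\Delta_n^2.$$
Since $a_n\leq1$ and $\varepsilon$ is arbitrary, $a_n\to1$ and the two $n$-th root limits follow.

Let $\nu$ be a weak$^*$ limit point of $\{\nu_n\}$ on $\overline\D$. By \eqref{eq:mass}, $\int G\,d\nu=\kappa$, so $\nu$ is carried by $S$. Thus $G^\nu-G$ is harmonic in the domain $\D\setminus S$, and it is nonnegative there by \eqref{eq:two}. Both potentials have mean $\log(1/r)$ on a circle $|z|=r$ surrounding $S$. So they agree in $\D\setminus S$, hence almost everywhere in $\D$, and taking Laplacians gives $\nu=\omega$. Removing the $d$ zeros of $P$ does not change the limit.
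\end{proof}

It remains to verify the hypothesis $\|b_n\|_\mu^2\lesssim M_n$. Put $b_n^\#(z)=\overline{b_n(\bar z)}$, so that $b_nb_n^\#=|b_n|^2$ on $I$ and $|b_n^\#|=1$ on $\T$.

\begin{proof}[Proof of Theorem \ref{thm:orth}]
The measures $d\tau_n=PW_n\,d\lambda$ satisfy \eqref{eq:orth} and $|\tau_n|\lesssim\mu$. By the theorems of Arzel\`a--Ascoli and Weierstrass, we can choose polynomials $T_n$ from a finite set so that $\big|T_nW_n/|W_n|-T\big|\leq1/2$ on $I$. Then $\re(T_nPW_ne^{i\varphi})\geq|PW_n|/2$, and Cauchy's formula gives
$$\|b_n\|_\mu^2\lesssim\Big|\int b_nb_n^\#T_n\,d\tau_n\Big|=\Big|\frac1{2\pi i}\int_\T\frac{E_n}{b_n}\,b_n^\#T_n\,dz\Big|\lesssim M_n.$$
Now apply Lemmas~\ref{lem:key} and~\ref{lem:zeros}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The measures $d\tau_n=Pw_n\,d\lambda$ satisfy \eqref{eq:orth}. Since $\|w_n\|_2\leq1$, the $w_n$ are uniformly bounded on $S$, so $|\tau_n|\lesssim\mu$. Since $b_ng_n\in H^p$, Lemma~\ref{lem:sector} and \eqref{eq:cauchy} give
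$$\|b_n\|_\mu^2\leq\Big|\int b_nb_n^\#TP\,d\lambda\Big|=\Big|\frac1{2\pi i}\int_\T(F-g_n)\,b_nb_n^\#TP\,dz\Big|\lesssim\sigma_n.$$
By \eqref{eq:error}, $\sigma_n=\|E_n/P\|_2\lesssim M_n$. Hence Lemma~\ref{lem:key} applies, and
\begin{equation}\label{eq:chain}
\|b_n\|_\mu^2\lesssim\sigma_n\lesssim M_n\lesssim\Delta_n^2.
\end{equation}
This contains \eqref{eq:idea}, and Lemma~\ref{lem:zeros} finishes the proof.
\end{proof}

The main theorem is now proved. We turn to the companion results.

\begin{proof}[Proof of Theorem \ref{thm:cap}]
By \eqref{eq:chain} and Lemma~\ref{lem:zeros},
\begin{equation}\label{eq:rate}
\lim\sigma_n^{1/2n}=\lim M_n^{1/2n}=e^{-\kappa}.
\end{equation}
Fix a compact set $K\subset\overline\D\setminus S$. Call $f_n$ \emph{negligible} if $n^{-1}\log|f_n|\to0$ in capacity on $K$. Nondegenerate sequences are negligible (see the Appendix), so $P$ and $E_n/M_n$ are. We examine the other two factors in \eqref{eq:error}.

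Let $U$ be an open neighborhood of $S$ with closure in $\D\setminus K$. The zeros of $q_n$ outside $U$ are zeros of $E_n/M_n$, so their number is bounded, and the corresponding factor of $b_n$ is negligible. The Green kernel is continuous on $K\times\overline U$, so Theorem~\ref{thm:main} yields $n^{-1}\log|b_n|\to-G$ in capacity on $K$.

Put $u_n(z)=\overline{(E_n/P)(1/\bar z)}/M_n$. As $E_n/P$ vanishes at infinity, $\{u_n\}$ is nondegenerate in a disk of radius greater than $1$. If $p>2$, then $|u_n|=(\sigma_n/M_n)|w_n|^{p'/2}$ on $\T$ by \eqref{eq:facts} and \eqref{eq:error}. Because $w_n$ is outer,
\begin{equation}\label{eq:w}
|u_n|\leq(\sigma_n/M_n)|w_n|^{p'/2}\leq\|u_n\|_\T\lesssim1\quad\text{on }\overline\D.
\end{equation}
So $w_n$ is negligible, and \eqref{eq:error} gives \eqref{eq:in} in capacity on $K$.

If $p=\infty$, then $w_n$ is a constant multiple of $u_n$ divided by a finite Blaschke product. Hence $F-g_n$ is meromorphic across $\T$, where its modulus is $\sigma_n$. By reflection, $|(F-g_n)(1/\bar z)|=\sigma_n^2/|(F-g_n)(z)|$, which gives \eqref{eq:out}.

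If $p=2$, then \eqref{eq:error} continues to $\C\setminus S$ and gives
$$|(F-g_n)(1/\bar z)|=M_n|u_n(z)|\,|b_n(z)|^2,\qquad z\in\overline\D.$$
This proves \eqref{eq:out} and, by \eqref{eq:descent}, the uniform upper bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rat}]
Let $g_n$ be best $L^2$ approximants. They are rational because $F\in\bar H^2_0$. Thus $\sigma_n\leq\rho_n\leq\|F-g_n\|_\T\lesssim M_n$, and \eqref{eq:rate} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attract}]
The first assertion was obtained in the proof of Theorem~\ref{thm:cap}. For $\eta\in S$ the second follows from Theorem~\ref{thm:main}, since $\omega$ has support $S$. For $\eta\notin S$, decrease $\delta$ so that the disk $|z-\eta|\leq\delta$ lies in $\D\setminus S$, contains no other pole of $F$, and has $|F|>1$ on it. By \eqref{eq:in}, the part of this disk where $|F-g_n|\geq1$ has capacity tending to zero. So does its image under the contraction $z\mapsto|z-\eta|$. For large $n$, therefore, $|F-g_n|<|F|$ on some circle $|z-\eta|=r_n<\delta$, and Rouch\'e's theorem gives $N_n(\eta,\delta)\geq m(\eta)$.

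By \eqref{eq:chain} and \eqref{eq:w}, $\{w_n\}$ is nondegenerate in $\D$. Its limits are zero-free by Hurwitz's theorem. So $w_n'/w_n$ is uniformly bounded on $I$, and $V_W<\infty$.

For \eqref{eq:upper} we follow \cite[Lems.~3.2 and 5.2]{BKT}. Shrinking or discarding intervals only strengthens the claim. We may thus assume that their endpoints lie in $S$, so that $\theta$ is continuous off $S$. For nonreal $\xi\in\D$ and $t\in I$, the inequality $|t-\xi|\leq|1-\bar\xi t|$ gives
$$\Big|\frac d{dt}\arg\frac{t-\xi}{(1-\bar\xi t)^2}\Big|=\Big|\frac{\im\xi}{|t-\xi|^2}-\frac{2\im\xi}{|1-\bar\xi t|^2}\Big|\leq\Big|\frac d{dt}\arg(t-\xi)\Big|.$$
So this factor has an argument of variation at most $\theta(\xi)$, as it clearly does for real $\xi$. Hence $e^{i\varphi}Qw_nq_n/\widetilde q_n^{\,2}$ has an argument $\psi$ on $S$ whose linear interpolation has variation over the intervals
$$\operatorname{Var}\psi\leq V(\varphi)+V_W+\sum_{\eta\in S'}m(\eta)\theta(\eta)+\sum_{q_n(\xi)=0}\theta(\xi).$$
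For all but countably many $\alpha\in[0,\pi)$, the function $\sin(\psi-\alpha)$ is nonzero $|\lambda|$-a.e. By \eqref{eq:orth} with $P=Q$, it is orthogonal to the polynomials of degree less than $n-s$ for the positive measure $|Qw_nq_n\widetilde q_n^{\,-2}|\,d|\lambda|$. It therefore changes sign at least $n-s$ times, and at most $\ell-1$ of the changes occur between intervals. Fill in the jumps of $\psi$ and integrate over $\alpha$ the number of crossings of $\alpha+\pi\Z$. Banach's indicatrix formula gives $\operatorname{Var}\psi\geq(n-s-\ell+1)\pi$. Thus
$$\sum_{q_n(\xi)=0}(\pi-\theta(\xi))\leq V(\varphi)+V_W+(\ell+s-1)\pi+\sum_{\eta\in S'}m(\eta)\theta(\eta).$$
Keep only the zeros within $\delta$ of $S'\setminus S$, whose number is bounded. Subtract $\sum_{\eta\in S'\setminus S}m(\eta)(\pi-\theta(\eta))$ from both sides, and let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\appendix
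\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The following facts are standard; see \cite{Ran,ST}. The Green potential of a probability measure $\nu$ on $\overline\D$ is
$$G^\nu(z)=\int\log\Big|\frac{1-\bar tz}{z-t}\Big|\,d\nu(t),$$
where the kernel is taken to be zero if either variable is on $\T$. The kernel is symmetric, nonnegative, and lower semicontinuous, and the Laplacian of $G^\nu$ in $\D$ is $-2\pi\nu$. If $\nu_n\to\nu$ weak$^*$, then $G^{\nu_n}\to G^\nu$ as distributions in $\D$, and $\liminf G^{\nu_n}(z_n)\geq G^\nu(z)$ whenever $z_n\to z$.

The Green equilibrium distribution $\omega$ minimizes $\int G^\nu d\nu$ among probability measures on $S$, and the minimum is $\kappa=1/\cp(S,\T)$. Since $S$ is regular, $G=G^\omega$ is continuous on $\overline\D$, harmonic in $\D\setminus S$, equal to $\kappa$ on $S$, and zero on $\T$. By the maximum principle, $G<\kappa$ off $S$ and the support of $\omega$ is all of $S$. If the zeros of Blaschke products $B_n$ of degree $n$ have limit distribution $\omega$, the lower limit above and the continuity of $G$ give
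\begin{equation}\label{eq:descent}
|B_n|^{1/n}\leq e^{-G}+o(1)\quad\text{uniformly on }\overline\D.
\end{equation}

The remaining facts are not used for Theorems~\ref{thm:main} and~\ref{thm:orth}. Functions $f_n$ tend to $f$ in capacity on a compact set $K$ if, for each $\varepsilon>0$, the logarithmic capacity of $\{z\in K:|f_n(z)-f(z)|\geq\varepsilon\}$ tends to zero. This convergence is preserved by finite sums. Contractions do not increase capacity, and $\{|\Pi|\leq\varepsilon^k\}$ has capacity $\varepsilon$ if $\Pi$ is monic of degree $k\geq1$ \cite[Ch.~5]{Ran}. Consequently, $n^{-1}\log|f_n|\to0$ in capacity on $K$ whenever $|\Pi_n|\lesssim|f_n|\lesssim1$ on $K$ with $\Pi_n$ monic of bounded degree. By Hurwitz's theorem, such bounds hold along each convergent subsequence of a nondegenerate sequence. Hence, on compact subsets of its domain, a nondegenerate sequence has a bounded number of zeros and satisfies $n^{-1}\log|f_n|\to0$ in capacity.

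\end{document}
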